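# Local computation of near-maximum matchings in general graphs with the optimal degree exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a local computation algorithm for (1−ε)-approximate maximum weight matching in arbitrary graphs of maximum degree Δ. It makes $\Delta^{O(1/\varepsilon)}\cdot 2^{(1/\varepsilon)^{1+o(1)}}$ queries per answer, independently of the number of vertices and of the weights. For general graphs the best previous exponent of Δ was $O(1/\varepsilon^2)$, even without weights. The exponent $O(1/\varepsilon)$ is optimal.

## 1. Introduction

A local computation algorithm (LCA) for matching answers the question "who is the mate of $v$?" using a few adjacency-list queries and a shared random tape. All answers must agree with one matching. We write $\mu(G)$ for the maximum weight of a matching in $G$. Logarithms are to base 2.

### Previous results

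- Levi, Rubinfeld and Yodpinyanee [LRY] gave a (1−ε)-approximation LCA for unweighted general graphs with $\Delta^{O(1/\varepsilon^2)}\log^2 n\log\log n$ queries. It builds on the size estimator of Yoshida, Yamamoto and Ito [YYI], which has additive error $\varepsilon n$ and makes $\Delta^{O(1/\varepsilon^2)}$ queries.
- Feige, Patt-Shamir and Vardi [FPV] obtained $(\Delta+1/\varepsilon)^{O(1/\varepsilon^2)}$ queries, with the approximation holding in expectation.
- Behnezhad, Roghani and Rubinstein [BRR] proved a lower bound of $\Delta^{\Omega(1/\varepsilon)}$ for both LCAs and size estimation. It holds for $\varepsilon\le 0.01$ and $\log^4n\le\Delta\le n^{\varepsilon}$.
- Cohen and Roghani [CR] recently matched this lower bound on unweighted *bipartite* graphs, with $\Delta^{O(1/\varepsilon)}$ queries and success probability 0.9. On general graphs their algorithm gives only a half-integral fractional matching. They name the integral problem in general graphs as their main open question, and report that [LRY] remains the best known bound there.

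### New results

**Theorem 1.** Let $\Delta\ge2$ and $0<\varepsilon\le1/4$. There is an LCA with the following properties on every graph $G$ with maximum degree at most Δ and nonnegative edge weights $w$. For every random tape, its answers form a matching $M$, and each answer uses at most
$$
\Delta^{O(1/\varepsilon)}\cdot 2^{h(\varepsilon)/\varepsilon}\ \text{ queries},\qquad h(\varepsilon)=2^{O\left(\sqrt{\log(1/\varepsilon)\log\log(1/\varepsilon)}\right)}=(1/\varepsilon)^{o(1)}. \tag{1}
$$
Moreover, $\mathbb E\,w(M)\ge(1-\varepsilon)\mu(G)$. All implied constants are absolute.

After rescaling ε, Markov's inequality gives the same approximation with probability 0.99.

The bound (1) is $\Delta^{O(1/\varepsilon)}$ whenever $\Delta\ge 2^{h(\varepsilon)}$. So for every fixed $\varepsilon\le0.01$ and large Δ in the range of [BRR], the query complexity in general graphs is $\Delta^{\Theta(1/\varepsilon)}$. For every $\Delta\geq 2$, the bound is at most $\Delta^{(1/\varepsilon)^{1+o(1)}}$, which improves the quadratic exponent even at constant degree. We do not remove the factor $h(\varepsilon)$. When $\Delta<2^{h(\varepsilon)}$, the question of [CR] is therefore answered only up to this factor in the exponent.

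**Corollary 2.** For unweighted general graphs, the following hold with some $Q$ of the form (1).

(a) One can estimate $\mu(G)$ within $\pm\varepsilon n$, with probability 0.9, using $Q$ queries.

(b) Suppose that $G$ has no isolated vertices, or that uniformly random edges can be sampled from the seed. Then there is an LCA with query complexity and seed length $O(Q\log^2 n)$ that gives a (1−ε)-approximate maximum matching with probability $1-1/\mathrm{poly}(n)$.

The hypothesis in (b) is used only to test seeds by sampling, as in [LRY].

### Method

The algorithms of [YYI, LRY] run $\Theta(1/\varepsilon)$ phases. Each finds a *maximal* set of short augmentations and multiplies the query cost by $\Delta^{O(1/\varepsilon)}$. We instead close a constant fraction of the remaining gap in one step. There are three ingredients.

1. We compute a constant-factor *fractional* packing of sets of size at most $k$ with $D^{O(1)}2^{O(k\log^2k)}$ queries, where $D$ is the degree of the set system. The exponent of $D$ does not depend on $k$ (Section 3).
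2. A fractional packing of augmentations, scaled by 1/2, satisfies all blossom constraints. This reduces the problem to graphs of degree $O(\log(1/\varepsilon))$ (Section 4).
3. We solve the low-degree problem recursively. If we keep a ρ fraction of the augmentations, the available gain scales with ρ, but the overlaps scale with $\rho^2$. After compressing the parts without overlaps, a much coarser approximation suffices (Sections 4 and 5).

We borrow several ideas. Exponential prices are standard in packing algorithms [AAP, GK]. The fact that greedy on a sample leaves a sparse residual instance underlies filtering [LMSV]. Our nested oversampling is inspired by [GU, KMNT, Gha]. Short weighted augmentations appear in [PS], and separation of weight scales appears in [GP]. The pattern of sparsifying, eliminating degree-two vertices and recursing resembles Laplacian solvers [ST].

## 2. Conventions

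A *probe* at $v$ returns its incident edges and their weights. It costs at most $\Delta+1$ adjacency-list queries. The tape consists of independent uniform reals in $[0,1]$, addressed by names; Section 6 replaces it by a short seed. The *cost* of an LCA is the worst-case number of probes and tape reads per answer. We do not bound computation time.

All ties are broken canonically, using vertex names. Our algorithms probe only the queried vertex and vertices they have already seen, and they do not use $n$. They can therefore be run on simulated graphs. Distinct subroutines use disjoint parts of the tape.

A *$(\Delta,q)$-algorithm* is an LCA that, on every weighted graph $G$ of maximum degree at most Δ, always defines a matching $M$ and satisfies $\mathbb E[\mu(G)-w(M)]\le\mu(G)/q$. Let $T(\Delta,q)$ be the least value of $\log(1+\text{cost})$ over such algorithms. It is nondecreasing in both arguments. The empty matching gives $T(\Delta,q)=0$ for $q\le1$. When one LCA is run on the output of another, $\log(1+\text{cost})$ is subadditive.

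Greedy edge colouring shows that a graph $H$ of maximum degree at most $d\ge1$ satisfies
$$
w(E(H))\le(2d-1)\mu(H). \tag{2}
$$

We use two published results.

**Fact A [YYI].** Order the vertices of a graph with $n$ vertices and $m$ edges uniformly at random. To decide whether $v$ lies in the greedy maximal independent set, recursively test its earlier neighbours in order, stopping when one is found in the set. The expected number of calls, summed over all starting vertices, is at most $n+m$.

**Fact B [Edm].** A vector $x\ge0$ on the edges is a convex combination of matchings if $\sum_{e\ni v}x_e\le1$ for every vertex $v$, and $\sum_{e\subseteq U}x_e\le(|U|-1)/2$ for every odd vertex set $U$.

## 3. Local fractional set packing

Consider a finite family of nonempty sets of size at most $k$, in which each element lies in at most $D$ sets, where $k,D\ge2$. Each set $S$ has a gain $g(S)>0$. A probe at an element returns the sets containing it and their gains. Let Γ be the maximum total gain of pairwise disjoint sets.

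The *load* of a multiset of sets is the largest number of its members that contain one element. Members are always counted with multiplicity. Put
$$
J=2\lceil\log k\rceil+8,\qquad W=2^J,\qquad b=b(k)=6J .
$$

**Theorem 3.** There is an LCA of cost $D^{O(1)}2^{O(k\log^2k)}$ that returns the multiplicity of any given set in a multiset $\mathcal A$. The load of $\mathcal A$ is always at most $b$, and $\mathbb E\,g(\mathcal A)\ge b\,\Gamma/96$.

We first treat bounded gains.

**Lemma 4.** If all gains lie in $[1,W]$, the same cost suffices for load at most $3J$ and $\mathbb E\,g(\mathcal A)\ge J\Gamma/8$.

### 3.1 The process

Set
$$
R=16kJ,\qquad F=\lceil D^{1/(kJ)}\rceil,\qquad B=8kR^2F,\qquad Z=8Wk^3B^2,\qquad \theta_t=k\,2^{\lfloor t/(16k)\rfloor}.
$$
There are $R$ rounds, numbered $t=0,\dots,R-1$. Let $a_t(v)$ be the number of sets containing $v$ that were accepted before round $t$. Each set also has a sampling probability $p_t(S)$, initially $p_0(S)=F^{-kJ}\le1/D$. Round $t$ proceeds as follows.

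1. Call $S$ *cheap* if $\sum_{v\in S}(2^{a_t(v)}-1)\le\theta_t\,g(S)$, and *expensive* otherwise.

2. Every set draws fresh uniform values $r_S$ and $\pi_S$. For each element $v$ and each $0\le s\le t$, define
$$
L_s(v)=\{S\ni v:\ r_S\le F^{t-s}p_s(S)\}.
$$
Call $v$ *light* if $|L_s(v)|\le BF^{t-s}$ for all $s\le t$. Call it *safe* if all these inequalities are strict.

3. A set $S$ *participates* if it is cheap, $r_S\le p_t(S)$, and all its elements are light. Let $I_t$ be the greedy maximal disjoint family of participants, in the order π. A participant is *undecided* if the procedure of Fact A, run from it in the intersection graph of the participants, needs more than $Z$ calls. *Accept* the family $\mathcal A_t$ of members of $I_t$ that are not undecided.

4. A set is *hit* if it meets a member of $\mathcal A_t$. It is *unlucky* if it contains an unsafe element or meets an undecided participant. It is *raised* if it is cheap, not hit, and not unlucky. Put $p_{t+1}(S)=Fp_t(S)$ for raised sets, and $p_{t+1}(S)=p_t(S)$ for all others.

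Here every set meets itself. The output $\mathcal A$ is the multiset union of the $\mathcal A_t$.

### 3.2 Proof of Lemma 4

**Step 1: bounds that hold for every tape.** We have $\theta_tg(S)\le k2^{J-1}2^J<2^{3J-1}$. Thus every element of a cheap set has $a_t(v)\le3J-1$. The sets accepted in one round are disjoint, so the load never exceeds $3J$. In particular, a given set is hit in at most $3kJ$ rounds.

Every member of $I_t$ is accepted or undecided. Hence a raised set meets no member of $I_t$, and by maximality it does not participate. Since it is cheap and its elements are light, it must have $p_t(S)<r_S\le1$. So a set is raised at most $kJ$ times, and $p_t(S)\le1$ always.

**Step 2: the total sampling probability stays small.** Condition on all rounds before $t$. We claim that
$$
p_t(S)\Pr[S\text{ is raised in round }t]\le\Pr[S\in I_t]. \tag{3}
$$
Fix all random values of round $t$ except $r_S$. Suppose some value of $r_S$ makes $S$ raised. With that value, all elements of $S$ are safe, $S$ does not participate, and no member of $I_t$ meets $S$.

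Now change $r_S$ to any value at most $p_t(S)$. Lists at elements outside $S$ do not change. Lists at elements of $S$ grow by at most one, so these elements stay light. The new participants are therefore exactly the old ones together with $S$. Greedy makes the same decisions until it reaches $S$, and then it selects $S$.

Thus, whenever the fixed values allow $S$ to be raised, $S\in I_t$ has conditional probability at least $p_t(S)$. This proves (3).

Let $m_t(v)=\sum_{S\ni v}p_t(S)$, so that $m_0(v)\le1$. At most one member of $I_t$ contains $v$. Summing (3) over $S\ni v$ gives $\mathbb E[m_{t+1}(v)-m_t(v)]\le F-1$. Therefore
$$
\mathbb E\,m_t(v)\le RF\qquad(0\le t<R). \tag{4}
$$

**Step 3: few optimal sets are unlucky.** Fix a disjoint family $\mathcal O$ of gain Γ, and fix a round $t$. The values $r_S$ of this round are independent of $p_0,\dots,p_t$. So (4) gives $\mathbb E|L_s(v)|\le F^{t-s}RF$. By Markov's inequality and a union bound over $s$,
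$$
\Pr[v\text{ is unsafe}]\le R^2F/B=1/(8k).
$$
The members of $\mathcal O$ containing an unsafe element therefore have expected gain at most $\Gamma/8$.

Each element lies in at most $B$ participants. Hence each participant meets at most $kB$ participants, including itself. Since $I_t$ is maximal and gains are at least 1, there are at most $kB|I_t|\le kB\Gamma$ participants.

The participants are determined independently of the order π of this round. By Fact A, the expected total number of calls is at most $(kB)^2\Gamma$. So the expected number of undecided participants is at most $(kB)^2\Gamma/Z$. Each meets members of $\mathcal O$ of total gain at most $kW$. This contributes at most $kW(kB)^2\Gamma/Z=\Gamma/8$.

In each round, the unlucky members of $\mathcal O$ thus have expected gain at most $\Gamma/4$.

**Step 4: the accepted gain is large.** In each round, each set is expensive, hit, raised, or unlucky. By Step 1, it is hit or raised in at most $4kJ=R/4$ rounds. Let $e_t$ be the gain of the expensive members of $\mathcal O$ in round $t$. Step 3 gives
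$$
\mathbb E\sum_te_t\ge R\Gamma/2=8kJ\,\Gamma .
$$
Let $\Phi_t=\sum_v(2^{a_t(v)}-1)$. Since $\mathcal O$ is disjoint, $\Phi_t\ge\theta_te_t$. Accepting $S$ in round $s$ increases Φ by
$$
\sum_{v\in S}2^{a_s(v)}\le\theta_sg(S)+k\le2\theta_sg(S).
$$
The thresholds double every $16k$ rounds, so $\sum_{t>s}\theta_s/\theta_t\le32k$. Consequently
$$
\sum_te_t\le\sum_t\frac{\Phi_t}{\theta_t}\le 2\sum_sg(\mathcal A_s)\sum_{t>s}\frac{\theta_s}{\theta_t}\le64k\,g(\mathcal A).
$$
It follows that $\mathbb E\,g(\mathcal A)\ge J\Gamma/8$.

**Step 5: local simulation.** The procedure State$(S,t)$ returns $p_t(S)$, the values $a_t(v)$ for $v\in S$, and the number of times $S$ was accepted before round $t$. We derive a bound $c_t$ on its cost. Take $c_0=2D+1$, which also pays for probing an element and reading one round's random values for all sets containing it.

The procedure List$(v,t)$ decides whether $v$ is light in round $t$. If so, it returns the cheap members of $L_t(v)$. Because $p_{s+1}\le Fp_s$, the lists are nested:
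$$
L_0(v)\supseteq L_1(v)\supseteq\dots\supseteq L_t(v).
$$
Compute $L_0(v)$ directly. For $s=1,\dots,t$, obtain $L_s(v)$ by calling State$(S,s)$ on every $S\in L_{s-1}(v)$. Stop as soon as a list exceeds its size bound. The last calls also determine which sets are cheap; at $t=0$ all sets are cheap. The cost is at most $\sum_{s=0}^tBF^{t-s+1}c_s$.

All participants meeting a given set can be found with $k(1+kB)\le2k^2B$ calls to List. To compute State$(S,t+1)$, first call State$(S,t)$ and find the at most $kB$ participants meeting $S$. This also reveals which elements of $S$ are safe. Then run the procedure of Fact A from each of these participants, for at most $Z$ calls. The results determine all updates for $S$.

This takes at most $Y=2k^2B(1+kBZ)$ calls to List, so we may take
$$
c_{t+1}= c_t+Y\sum_{s=0}^tBF^{t-s+1}c_s .
$$
By induction, $c_t\le c_0K^t$, where $K=1+YRBF=(kF)^{O(1)}$. Finally, $F^{kJ}\le2^{kJ}D$ and $R=16kJ$ give $c_R\le D^{O(1)}2^{O(k\log^2k)}$. ∎

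### 3.3 Proof of Theorem 3

For $i\in\mathbb Z$, let class $i$ consist of the sets with $W^i\le g(S)<W^{i+1}$. Apply Lemma 4 separately to each class after rescaling, and let $\mathcal B$ be the union of the outputs. The optima of the classes sum to at least Γ, so $\mathbb E\,g(\mathcal B)\ge J\Gamma/8$.

Obtain $\mathcal A$ by discarding each member of class $i$ that meets a member of $\mathcal B$ of class at least $i+2$. At any element, at most two classes survive. The load is therefore at most $6J=b$.

A member $S$ of class $j$ meets at most $3Jk$ members of each class $i\le j-2$. Each of them has gain at most $W^{i+1-j}g(S)$. So $S$ causes the removal of gain at most $3Jk\,g(S)/(W-1)$. This is at most $g(S)/2$, because $J\le6k$ and $W\ge256k^2$. Hence $g(\mathcal A)\ge g(\mathcal B)/2$, and $\mathbb E\,g(\mathcal A)\ge J\Gamma/16=b\Gamma/96$.

A multiplicity in $\mathcal A$ is determined by at most $kD$ multiplicities in $\mathcal B$. This gives the cost bound. ∎

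## 4. Improving a matching

Fix a matching $M$ of $G$. Write $\mu=\mu(G)$ and $\operatorname{gap}(M)=\mu-w(M)$. For a vertex set $S$, let $M[S]$ be the set of edges of $M$ inside $S$.

A *$k$-patch* is a set $S$ of at most $k$ vertices such that $G[S]$ is connected, no edge of $M$ has exactly one endpoint in $S$, and
$$
g(S):=\mu(G[S])-w(M[S])>0 .
$$
Let $N_S$ be the canonical maximum weight matching of $G[S]$. Then $M_S=(M\setminus M[S])\cup N_S$ is a matching of weight $w(M)+g(S)$.

Every connected set of $j\le k$ vertices containing $v$ is the vertex set of a walk of length $2(j-1)$ from $v$. So $v$ lies in at most $\Delta^{2k}$ patches. They can be listed with $\Delta^{O(k)}$ probes and mate queries to $M$.

The first lemma is standard (compare [PS]).

**Lemma 5.** For every integer $\ell\ge1$, there are pairwise disjoint $6\ell$-patches of total gain at least $\operatorname{gap}(M)-\mu/\ell$.

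*Proof.* Let $M^*$ be a maximum weight matching. Along each path or cycle of $M\cup M^*$, divide the edges of $M^*$ into consecutive groups of ℓ, with fewer than ℓ left over. Delete the lightest edge of each full group from $M^*$. The remaining matching $M'$ has weight at least $(1-1/\ell)\mu$.

Each component of $M\cup M'$ has at most $3(\ell-1)$ edges of $M'$, and hence at most $6\ell$ vertices. No edge of $M$ leaves its vertex set $S$, and $\mu(G[S])\ge w(M'[S])$. The components of positive gain are therefore patches, with total gain at least $w(M')-w(M)$. ∎

The next lemma handles blossoms.

**Lemma 6.** Let $\mathcal A$ be a multiset of patches of load at most $b$. Let $H$ be the spanning subgraph with edge set $M\cup\bigcup_{S\in\mathcal A}N_S$. Then $H$ has maximum degree at most $b+1$, and
$$
\mu(H)\ge w(M)+\frac{g(\mathcal A)}{2b}.
$$

*Proof.* The degree bound is immediate. Consider the vector
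$$
x=\mathbf 1_M+\frac1{2b}\sum_{S\in\mathcal A}(\mathbf 1_{M_S}-\mathbf 1_M).
$$
It is supported on $H$ and has the claimed weight. We check the conditions of Fact B.

On the edges at a vertex $v$, only the at most $b$ terms with $v\in S$ can be nonzero. On these edges, $x$ is thus a convex combination of matchings. This gives nonnegativity and the degree constraints.

Let $U$ be an odd set, and put $s=(|U|-1)/2-|M[U]|$. The set $U_0$ of vertices of $U$ not covered by $M[U]$ has size $2s+1$. Put $d_S=|M_S[U]|-|M[U]|$. We must show that $\sum_{S\in\mathcal A}d_S\le2bs$.

If $s=0$, every $d_S$ is at most 0, because $M_S$ is a matching. Now suppose $s\ge1$. A vertex of $U_0$ covered by $M_S[U]$ is covered by an edge outside $M$, so it lies in $S$. Counting covered vertices gives $2d_S\le|S\cap U_0|$. Hence
$$
\sum_{S\in\mathcal A}d_S\le b(2s+1)/2\le2bs .\qquad∎
$$

We next compress the parts of a graph that have degree at most two.

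**Lemma 7.** Let $H$ have maximum degree at most $d$. Let $X\subseteq V(H)$ be such that every vertex outside $X$ has degree at most 2, and every component of $H-X$ has at most $k$ vertices. Let $E_X$ be the set of edges with an endpoint in $X$. There is a weighted graph $H'$ with the following properties.

(i) Its maximum degree is at most $2d$, and its total weight is at most $3w(E_X)$.

(ii) Every matching $N'$ of $H'$ determines a matching $N$ of $H$ with $\mu(H)-w(N)\le\mu(H')-w(N')$.

(iii) Suppose probes to $H$ also report membership in $X$. Then a probe to $H'$ needs $O(dk)$ probes to $H$. A mate query to $N$ needs $O(dk)$ probes to $H$ and at most two mate queries to $N'$.

*Proof.* Keep $H[X]$, and replace each component $C$ of $H-X$ by a gadget as follows.

Since $C$ is connected and its vertices have degree at most 2, at most two edges leave it. Let $\omega_C$ be their total weight, and let $\partial C\subseteq X$ be the set of their outer endpoints. For $P\subseteq\partial C$, let $f_C(P)$ be the maximum weight of a matching in $H[C\cup P]$ all of whose edges touch $C$. The function $\phi(P)=f_C(P)-f_C(\emptyset)$ is monotone and takes values in $[0,\omega_C]$.

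- If $\partial C=\emptyset$, the gadget is empty.
- If $\partial C=\{x\}$, it is one pendant edge at $x$, of weight $\phi(\{x\})$.
- If $\partial C=\{x,y\}$, write $\phi_x,\phi_y,\phi_{xy}$ for the values on the nonempty subsets, and put $m=\phi_{xy}-\phi_x-\phi_y$. Take two new vertices $z,z'$.
  - If $m\ge0$, use the edges $xz,\ zz',\ z'y$ with weights $m+\phi_x,\ m,\ m+\phi_y$.
  - If $m<0$, use the edges $xz,\ yz,\ yz'$ with weights $\phi_x,\ \phi_y,\ \phi_{xy}-\phi_x$.

Each gadget has at most three edges, each of weight in $[0,\omega_C]$. At most two of them meet any one vertex. This proves (i).

Define $f'_C(P)$ for the gadget in the same way as $f_C(P)$. In the last two cases, its values on $\emptyset,\{x\},\{y\},\{x,y\}$ are respectively
$$
(m,\ m+\phi_x,\ m+\phi_y,\ m+\phi_{xy})\qquad\text{and}\qquad(0,\ \phi_x,\ \phi_y,\ \phi_{xy}).
$$
So in every case $f_C-f'_C$ is a constant $\kappa_C$. Put $\kappa=\sum_C\kappa_C$.

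Given $N'$, keep its edges inside $X$. For each $C$, let $P$ be the set of vertices of $\partial C$ that $N'$ matches into the gadget. Replace the gadget edges by the canonical matching attaining $f_C(P)$. The result is a matching $N$ of $H$ with $w(N)\ge w(N')+\kappa$. The reverse replacement shows that $\mu(H')\ge\mu(H)-\kappa$. This proves (ii).

For (iii), name each gadget vertex by the least vertex of $C$ together with a tag. A probe to $H'$ explores at most $d$ components. A mate query to $N$ needs the answers of $N'$ only at the queried vertex, if it lies in $X$, and on $\partial C$ for the one relevant component $C$. These are at most two vertices in total. ∎

We now combine these lemmas into one improvement step. Put $\alpha=1/192$.

**Lemma 8.** Let $\ell\ge1$ be an integer, let $b=b(6\ell)$, and let $0<\rho\le1$. Given probes to $G$ and unit-cost mate queries to $M$, there is an LCA for a matching $M^+$ of $G$ such that
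$$
\mathbb E\operatorname{gap}(M^+)-\frac{2\mu}{\ell}\le(1-\alpha\rho)\Big(\operatorname{gap}(M)-\frac{2\mu}{\ell}\Big). \tag{5}
$$
Its value of $\log(1+\text{cost})$ is at most
$$
O\big(\ell\log\Delta+\ell\log^2(2\ell)\big)+T\big(2b+2,\ 9b^3\rho\ell/\alpha\big). \tag{6}
$$

*Proof.* Let $k=6\ell$. Apply Theorem 3 to the $k$-patches, with $D=\Delta^{2k}$, to get a multiset $\mathcal A_0$. Keep each copy in $\mathcal A_0$ independently with probability ρ, obtaining $\mathcal A$. Let $H_0\supseteq H$ be the graphs of Lemma 6 for $\mathcal A_0$ and $\mathcal A$. By Theorem 3 and Lemmas 5 and 6,
$$
\mathbb E\,\mu(H)\ge w(M)+\alpha\rho\big(\operatorname{gap}(M)-\mu/\ell\big). \tag{7}
$$

Let $X$ be the set of vertices lying in at least two members of $\mathcal A$. Every other vertex has degree at most 2 in $H$. If a vertex lies in exactly one member $S$, all its neighbours in $H$ lie in $S$. So a component of $H-X$ either lies inside one patch, or is an edge of $M$, or is a single vertex. Lemma 7 therefore applies with $d=b+1$. Let $H'$ be the resulting graph.

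Condition on $\mathcal A_0$. Each vertex belongs to $X$ with probability at most $\binom b2\rho^2$. By (2),
$$
\mathbb E\,w(E_X)\le b^2\rho^2\,w(E(H_0))\le b^2\rho^2(2b+1)\mu\le3b^3\rho^2\mu .
$$
Thus $\mathbb E\,\mu(H')\le9b^3\rho^2\mu$.

Run a $(2b+2,\ 9b^3\rho\ell/\alpha)$-algorithm on $H'$ with fresh randomness. Let $M^+$ be the corresponding matching of $H$. By Lemma 7(ii),
$$
\mathbb E[\mu(H)-w(M^+)]\le\frac{9b^3\rho^2\mu}{9b^3\rho\ell/\alpha}=\frac{\alpha\rho\mu}{\ell}.
$$
Together with (7), this gives (5).

To probe $H$ at $v$ and test whether $v\in X$, list the patches containing $v$, compute their multiplicities, and read their sampling coins. This costs $\Delta^{O(k)}2^{O(k\log^2k)}$. Lemma 7(iii) now gives (6). ∎

Lemma 8 holds for every fixed $M$. We may therefore iterate it with fresh randomness. Inequality (5) then holds for the expected gaps, and the quantities (6) add up.

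## 5. Proof of Theorem 1

### 5.1 Low degree

**Lemma 9.** For a sufficiently large absolute constant $C_0$, every $q_0\ge4$, and $\Lambda=\lceil C_0\log q_0\rceil$,
$$
T(\Lambda,q_0)\le q_0\cdot2^{O(\sqrt{\log q_0\log\log q_0})}.
$$

*Proof.* Let $1<q\le q_0$ and $0<\rho\le1$. Starting from the empty matching, apply Lemma 8 with $\ell=\lceil4q\rceil$ a total of $\lceil\ln(2q)/(\alpha\rho)\rceil$ times. By (5), the expected gap is then at most $2\mu/\ell+\mu/(2q)\le\mu/q$.

Here $\ell\le5q$ and $b=O(\log q_0)$. So, for large enough $C_0$:

- the number of steps is at most $\Lambda/\rho$;
- $2b+2\le\Lambda$ and $9b^3\ell/\alpha\le\Lambda^3q$;
- the first term of (6), with $\Delta=\Lambda$, is at most $\Lambda^2q$.

Hence
$$
T(\Lambda,q)\le\frac\Lambda\rho\Big(\Lambda^2q+T(\Lambda,\Lambda^3\rho q)\Big).
$$
Choose
$$
j=\Big\lceil\sqrt{\log q_0/\log\log q_0}\Big\rceil,\qquad\beta=q_0^{1/j},\qquad\rho=\frac1{\Lambda^3\beta},
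$$
and put $u_i=T(\Lambda,\beta^i)/\beta^i$. Then $u_0=0$, and $u_i\le\Lambda^6\beta+\Lambda^4u_{i-1}$ for $1\le i\le j$. Therefore
$$
\frac{T(\Lambda,q_0)}{q_0}=u_j\le j\beta\Lambda^{4j+2}=2^{O(\sqrt{\log q_0\log\log q_0})}.\qquad∎
$$

### 5.2 Arbitrary degree

Start from the empty matching. Run stages $i=1,\dots,i_*$, where $i_*=\lceil\log(4/\varepsilon)\rceil$. In stage $i$, apply Lemma 8 exactly $2/\alpha=384$ times, with $\ell=2^i$ and $\rho=1$.

We claim that the expected gap after stage $i$ is at most $4\mu/2^i$. This is trivial for $i=0$. If it holds for $i-1$, then (5) and $(1-\alpha)^{2/\alpha}\le1/4$ bound the expected gap after stage $i$ by
$$
\frac{2\mu}{2^i}+\frac14\cdot\frac{8\mu}{2^i}=\frac{4\mu}{2^i}.
$$
The final expected gap is thus at most $\varepsilon\mu$.

For the cost, put $\ell_*=2^{i_*}$ and
$$
q_0=9\,b(6\ell_*)^3\ell_*/\alpha=O\big(\varepsilon^{-1}\log^3(1/\varepsilon)\big).
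$$
Take Λ as in Lemma 9. Every step has $2b+2\le\Lambda$, so the second term of (6) is at most $T(\Lambda,q_0)$. The first terms are dominated by a geometric series. In total,
$$
\log(1+\text{cost})\le O\!\Big(\frac{\log\Delta}{\varepsilon}\Big)+O\!\Big(\frac{\log^2(1/\varepsilon)}{\varepsilon}\Big)+O\!\Big(\log\frac1\varepsilon\Big)\,T(\Lambda,q_0).
$$
Lemma 9 now gives (1). The factor $\Delta+1$ for converting probes to adjacency-list queries is absorbed. Every step outputs a matching and obeys its cost bound for every tape. ∎

## 6. Proof of Corollary 2

Run the algorithm constructed above with error $\varepsilon/100$. Let $Q_0\ge\Delta/\varepsilon$ be a bound of the form (1) on its cost. Any fixed power of $Q_0$ again has the form (1).

**(a)** With probability at least 0.98, the gap is at most $\varepsilon\mu/2$. Mate queries at $O(\varepsilon^{-2})$ uniformly random vertices estimate $|M|$ within $\varepsilon n/2$ with probability 0.99.

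**(b)** We first shorten the tape. Tape values are used only in comparisons with each other and with at most $Q_0^{O(1)}$ fixed thresholds, namely the powers of $1/F$ and the values ρ. Each newly read value is uniform and independent of the earlier ones. So truncating all values to $O(\log Q_0)$ bits changes any given answer with probability at most $\varepsilon/(200\Delta)$.

By (2), there are at most $2\Delta\mu$ edges and at most $4\Delta\mu$ non-isolated vertices. The expected gap after truncation is therefore at most $\varepsilon\mu/50$.

Tape addresses have $\mathrm{poly}(1/\varepsilon)\log n$ bits, and an answer reads at most $Q_0$ addresses. Generate the truncated values by a $Q_0$-wise independent hash function, whose seed has $Q_0^{O(1)}\log n$ bits. This preserves the distribution of each answer, and hence the expected size of the matching. By Markov's inequality, a random seed gives gap at most $\varepsilon\mu/10$ with probability at least 4/5.

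Now test seeds as in [LRY]. Draw $O(\log n)$ independent seeds and one sample of $O(\Delta^2\varepsilon^{-2}\log n)$ edges. If $G$ has no isolated vertices, sample vertices instead. For each seed, estimate the fraction of edges, or vertices, that are matched.

With probability $1-1/\mathrm{poly}(n)$, some seed has gap at most $\varepsilon\mu/10$, and all estimated fractions are correct within $\varepsilon/(10\Delta)$. All matching sizes are then estimated within $\varepsilon\mu/5$. The seed with the largest estimate therefore has gap at most $\varepsilon\mu$.

Each mate query repeats this same selection and answers using the selected seed. The query complexity and the total seed length are both $Q_0^{O(1)}\log^2n$. ∎
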